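\documentclass[letter,twocolumn]{jpsj3}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}

\title{A linear-time algorithm finding maximum independent sets\\
throughout the replica symmetric phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We give a linear-time algorithm and prove that, with high probability,
it returns an exactly maximum independent set of a random graph with
given degrees whenever the replica symmetric solution is strictly stable.
The degree distribution only needs a finite mean.
This covers the scale-free graphs on which leaf removal with branching
(DPLR) was observed numerically to work up to the replica symmetry
breaking point.
The algorithm also goes beyond DPLR.
On an explicit replica symmetric ensemble, we prove that DPLR takes
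exponential time, even with an arbitrary branching rule and pruning by
linear programming.
}
\kword{maximum independent set, average case complexity, configuration model,
replica symmetry, warning propagation, leaf removal, interpolation method}

\begin{document}
\maketitle

Mean-field spin-glass theory divides random optimization problems into a
replica symmetric (RS) phase and a phase with replica symmetry breaking
(RSB) \cite{MM}. Instances of the first kind are widely expected to be easy,
and those of the second kind hard. Takahashi, Takabe and Hukushima \cite{TTH}
called this the RS-RSB/easy-hard correspondence and tested it on the maximum
independent set (MIS) problem. Their algorithm, DPLR, combines leaf removal
(LR) with branching. In simulations on a family of scale-free graphs it ran in
linear time up to the RSB point, well past the point where LR alone stops.
It is natural to ask whether the easy side of the correspondence can be proved,
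and whether it holds for other degree distributions.

Here we prove it for every degree distribution with finite mean.
A different algorithm is needed, since we also show that DPLR can take
exponential time inside the RS phase. Our algorithm finds the exact optimum
with high probability (w.h.p.), that is, with probability tending to one.
Unlike DPLR, it does not certify its answer.

We consider the configuration model. Vertices $u=1,\dots,N$ have $d_u$
half-edges each, and the $L=\sum_u d_u$ half-edges are paired uniformly at
random to form a multigraph $G$. We assume that the empirical degree
distribution converges to $(p_k)$, that $L/N\to c=\sum_k kp_k<\infty$, and that
$p_k>0$ for some $k\ge2$. A vertex set is independent if no two distinct members
are adjacent, and $\alpha(G)$ is the largest size of such a set.
Independent random degrees are covered by conditioning on them.
If $\sum_u d_u^2=O(N)$, then $G$ is simple with probability bounded away from
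zero \cite{Janson}, so our results also hold for the uniform simple graph with
these degrees.

Put $P(s)=\sum_k p_ks^k$ and $g(s)=P'(s)/c$. Let $x\in(0,1)$ be the unique
solution of $x=g(1-x)$, and set
\begin{equation}
\lambda=g'(1-x),\qquad a=P(1-x)+\frac{c}{2}x^2 .
\end{equation}
The cavity method predicts $\alpha(G)\simeq aN$ in the RS phase $\lambda<1$,
and places the RSB transition at $\lambda=1$ \cite{WH,TH}.

For Erd\H{o}s-R\'enyi graphs, $\lambda<1$ means $c<\mathrm{e}$, and LR is known
to succeed there \cite{KS,AFP,BG}. For general degrees of finite variance,
Jonckheere and S\'aenz \cite{JS} proved that the degree-greedy algorithm is
asymptotically optimal when steps at leaves reduce the graph to a subcritical
one. These results depend on leaves, whereas an RS ensemble need not have any.
An example is the CBA ensemble of Ref.~\citen{TTH}, whose degree distribution
for $4\le c<6$ is
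\begin{equation}
p_2=\frac{1-\theta}{2},\quad
p_k=\frac{12(1+\theta)}{k(k+1)(k+2)}\ \ (k\ge3),
\label{eq:cba}
\end{equation}
with $\theta=c/2-2$. Takabe and Hukushima \cite{TH} predicted that the linear
programming (LP) relaxation works on this ensemble up to
$c_{\mathrm{RSB}}\simeq5.239$, and that it fails on certain other RS ensembles.
In the RSB phase, the limit of $\alpha(G)/N$ is known for regular graphs of
degree at least 20 \cite{DSS,CH}, but those results give no efficient algorithm.

We now describe the algorithm. Recall that LR repeatedly puts a vertex of degree
at most one into the independent set and deletes it with its neighbor, if any.
This never loses optimality. What remains is the \emph{core}. We count degrees
with multiplicity, a loop counting twice.

Each half-edge $h$ receives a message in $\{0,1\}$, which may also be left blank.
If $h$ is paired with a half-edge $h'$ at the vertex $u$, then $u$ is the
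\emph{sender} of this message, $h'$ is its sending half-edge, and the other
half-edges at $u$ are its \emph{inputs}. The value 1 is \emph{justified} at $h$
if all inputs carry 0. The value 0 is justified if some input carries 1.
The algorithm, which we call warning-guided leaf removal (WLR), has a constant
parameter $r$.
\begin{enumerate}
\item Let the $m^0_h$ be independent, equal to 1 with probability $x$ and to 0
otherwise. Let $m^{j+1}_h$ be the value justified by $m^j$, and compute $m^r$.
\item While some message is not justified, erase it. Call the survivors
\emph{firm}.
\item While some blank has a justified value, fill it in. Call the result
$\bar m$.
\item Delete the set $Z$ of vertices receiving at least two 1's in $\bar m$.
\item Run LR. If the core is a disjoint union of cycles, solve each cycle and
return the set obtained. Otherwise report failure.
\end{enumerate}
In steps 2 and 3, keep at each vertex the number of incoming 1's and the number
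of incoming entries other than 0. These counters are monotone within each step,
and a vertex must be rescanned only when one of them changes between values at
most 2. The running time is therefore $O(r(N+L))$ on every input.

Step 1 is warning propagation, applied to this problem by Weigt and Zhou
\cite{WZ}. Step 2 is a form of the coarsening in Ref.~\citen{DSS}. The plan of
approximating, discarding doubtful values and solving the rest exactly goes back
to Alon and Kahale's work on planted coloring \cite{AK}.

\begin{thm}
Suppose that $\lambda<1$. There is an $r$, depending only on $(p_k)$, such that
WLR runs in time $O(N)$ and w.h.p.\ returns a maximum independent set of $G$.
Moreover, $\alpha(G)/N\to a$ in probability.
\end{thm}

The difficulty is to show that deleting $Z$ loses nothing, not even one vertex.
Lemmas 1--5 analyze the solution described by $\bar m$ and the independent sets
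near it. Lemmas 6 and 7 exclude distant competitors, by showing that none can
catch up with this solution as the edges of $G$ are switched on.

For a random quantity, $o(N)$ is meant in probability. Convergence of the mean
degree has the following consequence.
\begin{itemize}
\item[(U)] For every $\eta>0$ there is an $\eta'>0$ such that, for large $N$, any
$\eta'N$ vertices have total degree at most $\eta N$.
\end{itemize}
Hence the maximum degree is $o(N)$, there are $o(N)$ loops, and only $o(N)$
vertices lie within a fixed distance of any set of $o(N)$ vertices.
We also use that $G$ converges locally in probability to the Galton-Watson tree
with offspring generating function $P$ at the root and $g$ elsewhere \cite{vdH}.
Thus, for fixed $j$, all but $o(N)$ balls of radius $j$ are trees, and the
empirical statistics of $m^j$ converge to those on the tree.

To switch the edges on gradually, give them independent uniform labels in
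$[0,1]$. Obtain $G_t$ by cutting every edge with label greater than $t$, so that
$G_1=G$. A half-edge $h$ of a cut edge keeps the value $m_h^0$ forever. We call
this value a \emph{field} and regard it as justified. A vertex with a field 1 is
\emph{forbidden}. An independent set of $G_t$ is \emph{admissible} if none of
its vertices is forbidden or carries a loop.

Run steps 1--3 on $G_t$. In $\bar m$, every message is justified and no blank has
a justified value. Define $Z$ as in step 4. Let $O$ be the set of vertices
receiving only 0's, and let $M$ be the set of edges carrying 1 in both
directions. These sets have the following properties.
\begin{itemize}
\item[(i)] Every neighbor of $O$ lies in $Z$. It receives a 1 from $O$, and needs
a second 1 to justify the 0 that it sends back. In particular, $O$ is admissible.
\item[(ii)] Every 1 arriving in $Z$ along an edge is sent from $O$. The inputs of
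this message are 0, and so is the message sent back.
\item[(iii)] The ends of an edge of $M$ receive exactly one 1 each, so $M$ is a
matching. (A message on a loop is its own input and cannot be 1.) Conversely, a
vertex that is not forbidden and receives one 1 and otherwise 0's is covered
by $M$.
\end{itemize}
If $\bar m$ has $b$ blanks, then (iii) shows that every independent set $J$
without forbidden vertices satisfies
\begin{equation}
|J|\le |O|+|M|+b+|J\cap Z|-|O\setminus J| .
\label{eq:size}
\end{equation}

On the limiting tree, the messages received by a vertex are independent, and each
$m^j_h$ equals 1 with probability $x$, for every $t$. Consider two coupled message
processes with these marginals. If each input takes the values $(1,0)$ with
probability $d$, then it takes $(0,0)$ with probability $1-x-d$. By convexity, the
outgoing message takes the values $(1,0)$ with probability
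\begin{equation}
g(1-x)-g(1-x-d)\le\lambda d .
\label{eq:contract}
\end{equation}
This is the known endogeny criterion for this recursion \cite{Jacka}.
Call $h$ a \emph{seed} if $m^r_h\ne m^{r+1}_h$. Applying
Eq.~\eqref{eq:contract} to consecutive times shows that a half-edge of the tree is
a seed with probability at most $2\lambda^r$.

We next control the subgraphs along which changes can travel. Subcriticality of
such changes is also the theme of Ref.~\citen{CLR}; here we need estimates down to
subgraphs of bounded size. A \emph{frame} is a vertex set $U$ with at least two
marked half-edges at each vertex. Each marked half-edge is declared \emph{inner},
\emph{loose} or \emph{seeded}, and the inner ones must be paired among themselves
by edges of $G_t$. Write $v=|U|$, $e$ for the number of inner edges, and $f$ for
the number of loose half-edges. We use two kinds of frame.
\begin{itemize}
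\item In a \emph{pattern}, every seeded half-edge is a seed, and every unmarked
half-edge at $U$ has $m^r_h=0$.
\item In a \emph{quiet graph}, nothing is declared seeded, and no unmarked
half-edge at $U$ carries a firm 1.
\end{itemize}
A \emph{quiet path} is a quiet graph whose inner edges form a path through $U$,
with one loose half-edge at each end and no others.

\begin{lem}
There are constants $r$, $\epsilon\in(0,1/2)$, $\rho\in(0,1)$, $\delta_0>0$ and a
number $\Lambda=\Theta(N)$, none depending on $t$, such that the following holds
for large $N$ and $v\le\delta_0N$. Let $X_{v,e}$ be the sum of $\epsilon^f$ over
the patterns with $v$ vertices and $e$ inner edges. Then $X_{v,e}=0$ for
$e>\epsilon^3\Lambda$, and
\begin{equation}
\E X_{v,e}\le
\begin{cases}
\rho^v\,(e/\Lambda)^{e-v} & (e\ge v),\\
\rho^v\,\Lambda^{v-e}/(v-e)! & (e<v).
\end{cases}
\label{eq:count}
\end{equation}
\end{lem}

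\pf Since $\lambda<1$, we can choose $\zeta>0$, then $\epsilon$, and then
$\rho_0<\rho<1$ such that $\zeta+3\epsilon<x$ and
\[
(1+2\epsilon/\zeta)^2\,g'(1-x+\zeta+3\epsilon)<\rho_0 .
\]
Choose $r$ with $2\lambda^r\le\epsilon/4$. Put $y=1-x+\epsilon$,
$L'=\rho_0L/\rho$ and $\Lambda=\zeta^2L'/2$. By (U), for small $\delta_0$ the total
degree of $U$ is at most $\min(L-L',\epsilon^3\Lambda)$. This proves the first
assertion.

Fix $U$, the marks, and a pairing of the inner half-edges. This pairing occurs
with probability at most $(L')^{-e}$. Condition on it. Put $\pi_h=y$ for unmarked
$h$ and $\pi_h=\epsilon$ for seeded $h$. We claim that the message requirements
hold with probability at most $\prod_h\pi_h$.

Treat these half-edges one at a time. From $h$, reveal the pairings, labels and
initial values that determine $m^r_h$ and $m^{r+1}_h$. Abort if a pairing lands on
$U$ or on a vertex met before, or if more than $K$ pairings are needed. The
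constant $K$ is chosen so that the last event has probability at most $\epsilon/4$
on the tree. By (U), applied twice, all vertices ever met hold an arbitrarily small
fraction of the half-edges when $\delta_0$ is small. We may therefore assume that,
given the past, each exploration can be coupled with the tree with failure
probability at most $\epsilon^2/4$. Landing on $U$ or on a vertex met before counts
as a failure of the coupling.

Say that $h$ \emph{passes} if its exploration aborts or finds the required
message. This has conditional probability at most $\pi_h-\epsilon/4$. With
probability at most $\epsilon^2/4$, the exploration ends on a half-edge that is
still waiting for its turn. That half-edge then passes automatically and is
skipped. The product of $\mathbf 1\{h\text{ passes}\}/\pi_h$ over the half-edges
dealt with so far is a supermartingale, because the expected factor in one
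exploration is at most
\[
\frac1{\pi_h}\Bigl(\pi_h-\frac\epsilon4+\frac{\epsilon^2}{4}\cdot\frac1\epsilon\Bigr)=1 .
\]
In a pattern every half-edge passes, and the claim follows.

Now give each inner half-edge an auxiliary weight $\zeta$. The total weight of the
markings at a vertex $u$ is
\begin{align*}
W_u&=\sum_{j\ge2}\binom{d_u}{j}(\zeta+2\epsilon)^jy^{d_u-j}\\
&\le\binom{d_u}{2}(\zeta+2\epsilon)^2(y+\zeta+2\epsilon)^{d_u-2}.
\end{align*}
The last expression is a bounded function of $d_u$, so for large $N$ we get
$\sum_uW_u\le\rho_0\zeta^2L/2=\rho\Lambda$. The inner half-edges have
$(2e-1)!!\le2^ee!$ pairings. Therefore
\[
\E X_{v,e}\le\frac{2^ee!}{(\zeta^2L')^e}\,\frac{(\rho\Lambda)^v}{v!}
=\rho^v\,\frac{e!}{v!}\,\Lambda^{v-e},
\]
which implies Eq.~\eqref{eq:count}. \epf

From now on, $r$ is the constant of Lemma 1.

\begin{lem}
There is a $\delta_1>0$ such that the following hold for each fixed $t$.

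(a) W.h.p., every quiet graph with $v\le\delta_1N$ and $f=0$ has $e\le v$.

(b) For every $\eta>0$ there is a $\sigma>0$ such that, w.h.p., every quiet graph
with $v\le\delta_1N$ and $e-v\ge f/3-\sigma N$ has $v<\eta N$.

(c) Let $V_T$ be the set of vertices lying on quiet paths with $T$ vertices. Then
$\lim_{T\to\infty}\limsup_{N\to\infty}\E|V_T|/N=0$.
\end{lem}

\pf We first prove the corresponding statements for patterns with
$v\le\delta_0N$. The expected number with $f=0$ and $e>v$ is at most
\[
\sum_{v\ge1}\sum_{j\ge1}\rho^v\,\frac{v+j}{\Lambda}\,2^{1-j}=O(1/N).
\]
For (b), fix $v$ and $e$. If $e\ge v$, then $f\le3(e-v)+3\sigma N$. Since
$e/\Lambda\le\epsilon^3$, the expected number of patterns is at most
$\rho^v\epsilon^{-3\sigma N}$. If $e<v$, then $v-e\le\sigma N$ and $f\le3\sigma N$,
and the expected number is at most
\[
\rho^v\epsilon^{-3\sigma N}\max_{k\le\sigma N}\Lambda^k/k! .
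\]
For small $\sigma$, the sum of these bounds over $e$ and $v\ge\eta N$ is
exponentially small. For (c), the expected total number of vertices in patterns
with $f\le2$, $e\ge v-1$ and $v\ge T$ is at most
$\epsilon^{-2}(\Lambda+2)\sum_{v\ge T}v\rho^v$.

It remains to extend each small quiet graph to a small pattern. Let $h$ be a
non-seed that is erased in step 2. If $m^r_h=1$, some input was erased earlier;
choose one as the \emph{parent} of $h$. If $m^r_h=0$, all inputs with value 1 were
erased earlier; there is at least one, and we call all of them parents. In both
cases, every input that is not a parent has value 0 in $m^r$.

For a set $Y$ of erased non-seeds, let $\bar Y$ be its closure under taking
non-seed parents. Let $U(Y)$ be the set of senders of $\bar Y$. We mark half-edges
at $U(Y)$ in three stages. The edges of the non-seed parents of members of $\bar Y$
are inner. The remaining sending half-edges of $Y$ are loose. The remaining seeds
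are seeded. At the sender of each $h\in\bar Y$, this marks the sending half-edge and
all parents of $h$, so we obtain a pattern. Each of its components contains a
sender of $Y$, so $v-e\le|Y|$. Also $f\le|Y|$. By (b) for patterns, there is a
$\sigma_0>0$ such that, w.h.p.,
\begin{equation}
|U(Y)|\notin[\delta_0N/3,\ \delta_0N]\quad\text{whenever }|Y|\le\sigma_0N .
\label{eq:gap}
\end{equation}

Call $Y$ small if $|U(Y)|<\delta_0N/3$. If $|Y|\le\sigma_0N$ and all singletons in
$Y$ are small, then $Y$ is small: add them one at a time and use
Eq.~\eqref{eq:gap}. All singletons are small, by induction on the order of erasure.
Indeed, $U(\{h\})$ consists of one vertex together with $U(Y)$, where $Y$ is the
set of the $o(N)$ non-seed parents of $h$, and Eq.~\eqref{eq:gap} applies again.

Choose $\delta_1\le\delta_0/2$ so that any $\delta_1N$ vertices have total degree
at most $\sigma_0N$. Given a quiet graph $Q$ with $v\le\delta_1N$, let $Y$ be the
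set of its unmarked non-seeds with $m^r_h=1$. They are all erased, and $Y$ is
small. Add the vertices $U(Y)$ to $Q$, and make the edges of all members of
$\bar Y$ inner. Keep the other marks of $Q$, and declare the remaining seeds
seeded. The result is a pattern containing $Q$, with at most $\delta_0N$ vertices.
The value of $f$ has not increased. The value of $e-v$ has not decreased, since
every new vertex is joined to $Q$ by new edges. The three statements follow. \epf

\begin{lem}
Fix $t$. The fraction of half-edges at which $\bar m$ differs from $m^j$ tends to
zero in probability as $N\to\infty$ and then $j\to\infty$. Consequently,
$b=o(N)$, $|O|=P(1-x)N+o(N)$ and $|M|=tcx^2N/2+o(N)$.
\end{lem}

\pf Let $\hat m^0$ consist of the firm messages. Obtain $\hat m^{i+1}$ from
$\hat m^i$ by filling, simultaneously, all blanks that have a justified value. By
induction, $\hat m^i$ agrees with both $\bar m$ and $m^{r+i}$ wherever it is not
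blank. A blank of $\hat m^{i+1}$ has no firm 1 among its inputs, and has an input
that is blank in $\hat m^i$. From a blank of $\hat m^T$ we can thus follow blank
inputs through $T$ successive senders. If the ball of radius $T$ around the first
sender is a tree, these senders form a quiet path. Lemma 2(c) and (U) now give the
first statement. The others follow from the statistics of $m^j$ on the tree. \epf

\begin{lem}
W.h.p., WLR returns a maximum independent set of $G-Z$, and its size is
$aN+o(N)$.
\end{lem}

\pf Throughout LR, the sender of any 1 received by a surviving vertex also
survives. This is true at the start, since the sender of a 1 receives at most one
1 and so is not in $Z$. Deleting an isolated vertex preserves the property. Suppose
that a leaf $u$ and its neighbor $w$ are deleted, and that one of them sends a 1 to
a survivor. This must be $w$, so $u$ sends 0 to $w$. Then $u$ receives a 1 along
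another edge, whose sender is still present. This contradicts $u$ being a leaf.

Hence each core vertex receives at most one 1, and receives it along a core edge.
The core, with all its edges inner, is therefore a quiet graph with $f=0$. Starting
from any core vertex, we can walk in the core without backtracking so that, at each
vertex, one of the two half-edges used is the one receiving a 1, if there is one.
So every core vertex lies in $V_T$ or has a cycle in its ball of radius $T$. By
Lemma 2(c), the core has $o(N)$ vertices. By Lemma 2(a) it has no more edges than
vertices, and is thus a union of cycles.

All of $O$ is isolated in $G-Z$ and is included. The two ends of an edge of $M$
either lie in the core or are deleted in the same step, in which case one of them
is included. The output thus has size at least $|O|+|M|-o(N)$.
Equation~\eqref{eq:size} and Lemma 3 complete the proof. \epf

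Put $a_t=P(1-x)+tcx^2/2$, and fix $\delta>0$ with $6\delta\le\delta_1$ and
$2\delta<P(1-x)$. Below, $\xi_N$ denotes an arbitrary deterministic sequence
tending to zero. The next lemma surrounds the solution with a barrier.

\begin{lem}
For fixed $t$, w.h.p.\ no admissible set $J$ of $G_t$ satisfies both
$|J|\ge(a_t-\xi_N)N$ and $\delta N\le|O\setminus J|\le3\delta N$.
\end{lem}

\pf Suppose that $J$ does, and put $B=O\setminus J$. By Eq.~\eqref{eq:size} and
Lemma 3, there is a set $A\subset J\cap Z$ with $0\le\Delta:=|B|-|A|=o(N)$.
Consider the bipartite multigraph between $A$ and $B$. All neighbors of $A$ in $O$
lie in $B$. By (ii), every vertex of $A$ has degree at least two in this graph and
receives 1's only along its edges.

While some vertex of $A$ has degree exactly two and is adjacent to a leaf, delete
it together with one such leaf. Let $A'$ and $B'$ be the sets that remain. Then
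$|B'|-|A'|=\Delta$, and the vertices of $A'$ have kept all their edges. Let $D$ be
the sum of $\deg z-2$ over $z\in A'$. The $f$ remaining leaves are attached to
vertices of degree at least three, so $f\le3D$. Discard these leaves and the
isolated vertices of $B'$, and declare loose the half-edges that led to the leaves.
This gives a quiet graph with $v\le6\delta N$ and
\[
e=2|A'|+D-f,\qquad v\le2|A'|+\Delta-f .
\]
Hence $e-v\ge f/3-\Delta$. By Lemma 2(b), $|A'|=o(N)$, and so $|B'|=o(N)$.

Each $z\in A\setminus A'$ has one neighbor besides the leaf deleted with it. That
neighbor either lies in $B'$ or is deleted later, together with another vertex of
$A$. Continuing in this way gives a path from $z$ to $B'$. Either $z$ is within
distance $T$ of $B'$, or the first $T$ vertices of this path form a quiet path.
Thus $|A|\le|V_T|+o(N)$ for every fixed $T$. Since $|A|\ge\delta N-o(N)$, this
contradicts Lemma 2(c). \epf

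We turn to distant sets. The following is the RS interpolation bound for given
degrees \cite{FLT}, proved with the random walk of Salez \cite{Salez} as in
Ref.~\citen{LO}. What matters for us is that it survives restriction to any family
closed under taking subsets.

\begin{lem}
Fix a multigraph on $N$ vertices, a set of forbidden vertices, and a set $S$ of
$2n\le L$ further, unpaired half-edges. Let $\mathcal F$ be a nonempty family of
vertex sets closed under taking subsets, and let $\beta$ be the largest size of an
admissible member of $\mathcal F$. Write $\beta_{\rm pair}$ for its value when $S$
is paired uniformly, and $\beta_{\rm field}$ for its value when $S$ receives
independent fields of mean $x$. Then w.h.p.
\[
\beta_{\rm pair}\le\beta_{\rm field}+nx^2+o(N),
\]
uniformly in the fixed data.
\end{lem}

\pf Let $F(i,j)$ be the mean of $\beta$ when $i$ random disjoint pairs in $S$ are
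joined and $j$ other random half-edges of $S$ receive fields. There remain
$\ell=2n-2i-j$ idle half-edges. Call a vertex frozen if it lies in every maximizing
set, and let $\phi$ be the fraction of idle half-edges at frozen vertices. Because
$\mathcal F$ is closed under subsets, forbidding a vertex lowers $\beta$ by one if
the vertex is frozen, and leaves $\beta$ unchanged otherwise. Adding an edge acts in
the same way, according to whether both ends are frozen. For $\ell\ge2$ this gives
\begin{align*}
F(i,j+1)-F(i,j)&=-x\,\E\phi,\\
F(i+1,j)-F(i,j)&\le-\E\phi^2+\frac1{\ell-1}.
\end{align*}
Using $-\phi^2\le x^2-2x\phi$, we obtain
\begin{multline}
\tfrac12\bigl[F(i+1,j)+F(i,j)\bigr]\\
\le F(i,j+1)+\frac{x^2}{2}+\frac1{2(\ell-1)} .
\label{eq:step}
\end{multline}

We may assume that $n$ is large. Start at $(0,2n-\ell_0)$ with
$\ell_0=\lceil n^{2/3}\rceil$. At each step lower $j$ by one, and raise $i$ by one
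with probability $1/2$. The number of idle half-edges performs a simple random walk.
Stop when $j=0$ or when this walk leaves $[\ell_0/2,3\ell_0/2]$. By Kolmogorov's
inequality, the latter event has probability $O(n^{-1/3})$. Sum
Eq.~\eqref{eq:step} over the at most $2n$ steps. Since $F$ changes by at most one
when $i$ or $j$ does, we get
\[
F(n,0)\le F(0,2n)+nx^2+O(n^{2/3}).
\]
Changing one field or switching two pairs changes $\beta$ by at most two. By Azuma's
inequality, $\beta_{\rm pair}$ and $\beta_{\rm field}$ are thus w.h.p.\ within
$N^{2/3}$ of their means. \epf

\begin{lem}
W.h.p., every admissible set $J$ of $G$ with $|J|\ge(a-\xi_N)N$ satisfies
$|O\setminus J|<\delta N$.
\end{lem}

\pf Choose $\tau$ with $1/\tau$ an integer and $2c\tau/(1-\lambda)<\delta$. We prove
the statement for $G_t$, $a_t$ and the corresponding set $O_t$, by induction over
$t=0,\tau,\dots,1$, for all sequences $\xi_N$. At $t=0$ it follows from Lemma 3,
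because every admissible set is a subset of $O_0$.

For the inductive step, let $S$ consist of the half-edges of the edges with labels
in $(t,t+\tau]$. Then $|S|=\tau cN+o(N)$. Let $G'_t$ be $G_t$ with the fields on $S$
resampled, and let $O'$ be its set $O$. Compare the messages on $G'_t$ with those on
$G_t$ or on $G_{t+\tau}$. On the tree, Eq.~\eqref{eq:contract} shows that the
probability $d_j$ of the values $(1,0)$ at time $j$ satisfies $d_0\le\tau$ and
$d_{j+1}\le\tau+\lambda d_j$. So the messages disagree with probability at most
$2\tau/(1-\lambda)$ at all times. By Lemma 3, w.h.p.
\begin{equation}
|O'\triangle O_t|<\delta N,\qquad|O'\triangle O_{t+\tau}|<\delta N .
\label{eq:close}
\end{equation}

Put $\mathcal F=\{J:|O'\setminus J|\ge2\delta N\}$. This family is closed under
subsets and is w.h.p.\ nonempty. Given $S$, the graph $G'_t$ and its initial
messages, the pairing of $S$ is uniform and the original fields on $S$ are
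independent with mean $x$. Hence Lemma 6 compares $G_{t+\tau}$ with $G_t$.

Suppose that $J$ violates the statement at $t+\tau$. Lemma 5 gives
$|O_{t+\tau}\setminus J|>3\delta N$, so $J\in\mathcal F$ by Eq.~\eqref{eq:close}. By
Lemma 6, $G_t$ then has an admissible set $J'\in\mathcal F$ with
\[
|J'|\ge|J|-\tau cx^2N/2-o(N)\ge a_tN-o(N).
\]
Equation~\eqref{eq:close} gives $|O_t\setminus J'|\ge\delta N$. By the inductive
hypothesis, this has probability tending to zero. \epf

\noindent\textit{Proof of Theorem 1.}\
Let $J$ be a maximum independent set of $G$. By Lemma 4, $|J|\ge aN-o(N)$. Removing
the $o(N)$ vertices with loops makes $J$ admissible and does not change
$B=O\setminus J$. Lemma 7 thus gives $|B|<\delta N$.

We claim that $|J\cap Z|\le|B|$. Otherwise, let $A$ be a minimal subset of $J\cap Z$
with fewer than $|A|$ neighbors in $O$. These neighbors lie in $B$. By minimality
there are exactly $|A|-1$ of them, and each has at least two neighbors in $A$. By
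(ii), they form with $A$ a quiet graph having $f=0$,
$v=2|A|-1\le2\delta N+1$ and $e\ge2|A|>v$. This contradicts Lemma 2(a).

By (i), the set $(J\setminus Z)\cup O$ is independent. By the claim, it is at least
as large as $J$. Hence $\alpha(G)=\alpha(G-Z)$ w.h.p., and Lemma 4 finishes the
proof. \epf

The last exchange is a crown reduction \cite{CFJ}, except that Hall's condition is
needed only for small sets.

We now apply the theorem to the CBA ensemble \eqref{eq:cba}. There
\[
g(s)=\frac{(1-\theta)s+(1+\theta)q(s)}{4+2\theta},
\]
where $q(s)=12\sum_{k\ge3}s^{k-1}/[(k+1)(k+2)]$. Thus $\lambda<1$ is equivalent to
$q'(1-x)<3$. Since $q(s)<3s$ on $(0,1)$, the function $g$ decreases with $\theta$,
and so $1-x$ increases with $\theta$. As $q'$ is increasing, $\lambda$ crosses 1 at
most once. The crossing is the point $c_{\mathrm{RSB}}\simeq5.239$ evaluated in
Ref.~\citen{TH}. Therefore WLR w.h.p.\ finds an MIS in linear time for every
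$4\le c<c_{\mathrm{RSB}}$. This is the entire range beyond LR that was reported for
DPLR.

On other RS ensembles the two algorithms behave very differently. By a
\emph{branching algorithm} we mean the following. At each node of its search tree it
applies LR until no vertex of degree at most one remains. If the remaining graph is
not empty, it chooses any vertex and branches on including or excluding it. It may
discard a node if the number of included vertices plus the LP optimum of the
remaining graph is at most $\alpha(G)$. Here the LP maximizes $\sum_uy_u$ subject to
$0\le y_u\le1$ and $y_u+y_w\le1$ on edges. DPLR is the case in which a vertex of
largest degree is chosen and no node is discarded.

\begin{thm}
Let $G$ be a uniform simple graph whose degrees are all 3 or 15, with $p_3=11/12$
and $p_{15}=1/12$. Then $\lambda<1$, so WLR w.h.p.\ finds an MIS in linear time.
However, there is a $\kappa>0$ such that, w.h.p., every branching algorithm visits
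at least $2^{\kappa N}$ nodes.
\end{thm}

\pf Here $c=4$ and $g(s)=(11s^2+5s^{14})/16$. Since $g(0.681)>0.319$, we have
$x>0.319$ and $\lambda<g'(0.681)<0.97$. The function $P(1-s)+cs^2/2$ has derivative
$c[s-g(1-s)]$, so it is minimized at $s=x$. Therefore
\[
a\le P(0.68)+2(0.32)^2<0.494 ,
\]
and $\alpha(G)<0.494N$ w.h.p.\ by Theorem 1.

In the pairing model, the expected number of sets of $n$ vertices spanning at least
$\ell=\lfloor5n/4\rfloor+1$ edges is at most
\[
\binom Nn\binom{(15n)^2}{\ell}(L-2\ell)^{-\ell}\le(Cn/N)^{n/4}
\]
for $n\le0.01N$ and an absolute constant $C$. Hence there is a $\gamma\in(0,0.01]$
such that, w.h.p., every set of $n\le\gamma N$ vertices spans at most $5n/4$ edges.

Consider a moment at which $k$ branchings have been made along the current branch and
$n\le\gamma N$ vertices have been deleted. A branching deletes at most 16 vertices. An
LR step deletes at most two. It also adds at least three edges to the graph spanned by
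the deleted vertices, namely the edges of the included vertex. Thus
$\frac32(n-16k)\le\frac54n$, that is, $n\le96k$.

Put $\kappa=\gamma/200$. Since $n$ grows by at most 16 at a time, it stays below
$\gamma N$ as long as $k\le\kappa N$. At every such node, at least $0.99N$ vertices
remain. Setting all $y_u=1/2$ shows that the LP optimum is at least
$0.495N>\alpha(G)$. So no node of depth at most $\kappa N$ is terminal or discarded.
\epf

To summarize, an exact MIS can w.h.p.\ be found in linear time throughout the RS
phase of every configuration model with finite mean degree. We close with three
remarks.

First, Ref.~\citen{TTH} suggested that an LR core is no obstacle when it collapses
after a few branchings. Theorem 2 shows that a core can withstand linearly many
branchings and still belong to an easy problem. The agreement between the DPLR
threshold and the RSB point therefore depends on the ensemble, while the easiness of
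the RS phase does not.

Second, the LP optimum in Theorem 2 exceeds $\alpha(G)$ by a linear amount. This
confirms the prediction of Ref.~\citen{TH} that the relaxation can fail inside the RS
phase. It also explains why the proof of Theorem 1 uses interpolation, since no dual
LP solution can certify the answer there.

Finally, we have proved only the easy side of the correspondence, and we make no claim
for $\lambda\ge1$. Nor have we proved the observed running time of DPLR itself on the
CBA ensemble. It remains open whether an algorithm that never errs can run in
polynomial time w.h.p.\ throughout the RS phase.

\begin{thebibliography}{99}
\bibitem{MM} M. M\'ezard and A. Montanari, \textit{Information, Physics, and
Computation} (Oxford University Press, 2009).
\bibitem{TTH} J. Takahashi, S. Takabe, and K. Hukushima, arXiv:1704.06899.
\bibitem{Janson} S. Janson, Combin. Probab. Comput. \textbf{18}, 205 (2009).
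\bibitem{WH} M. Weigt and A. K. Hartmann, Phys. Rev. Lett. \textbf{84}, 6118 (2000).
\bibitem{TH} S. Takabe and K. Hukushima, arXiv:1605.04679.
\bibitem{KS} R. M. Karp and M. Sipser, Proc. 22nd IEEE Symp. on Foundations of
Computer Science, 1981, p.~364.
\bibitem{AFP} J. Aronson, A. Frieze, and B. G. Pittel, Random Struct. Algorithms
\textbf{12}, 111 (1998).
\bibitem{BG} M. Bauer and O. Golinelli, Eur. Phys. J. B \textbf{24}, 339 (2001).
\bibitem{JS} M. Jonckheere and M. S\'aenz, arXiv:1808.10358.
\bibitem{DSS} J. Ding, A. Sly, and N. Sun, Acta Math. \textbf{217}, 263 (2016).
\bibitem{CH} E. Cs\'oka and V. Harangi, arXiv:2612.51040.
\bibitem{WZ} M. Weigt and H. Zhou, Phys. Rev. E \textbf{74}, 046110 (2006).
\bibitem{AK} N. Alon and N. Kahale, SIAM J. Comput. \textbf{26}, 1733 (1997).
\bibitem{vdH} R. van der Hofstad, \textit{Random Graphs and Complex Networks},
Vol.~2 (Cambridge University Press, 2024), Chap.~4.
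\bibitem{Jacka} S. Jacka and M. Sheehan, arXiv:0804.3943.
\bibitem{CLR} O. Cooley, J. Lee, and J. B. Ravelomanana, arXiv:2111.15577.
\bibitem{FLT} S. Franz, M. Leone, and F. L. Toninelli, J. Phys. A \textbf{36},
10967 (2003).
\bibitem{Salez} J. Salez, arXiv:1404.6647.
\bibitem{LO} M. Lelarge and M. Oulamara, arXiv:1708.02457.
\bibitem{CFJ} B. Chor, M. Fellows, and D. Juedes, Proc. WG 2004, Lecture Notes in
Computer Science \textbf{3353}, p.~257.
\end{thebibliography}

\end{document}
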